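\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathcal C}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Sharp bounds for sandpile solitons]{Sandpile solitons in all dimensions: sharp bounds and the tropical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sandpile model, solitons, husking, discrete superharmonic functions, tropical geometry}

\begin{abstract}
Let $A\subset\ZZ^n$ be finite and $\Psi(z)=\min_{p\in A}(p\cdot z+c_p)$, $c_p\in\ZZ$. N.~Kalinin proved that the {\it husking} of $\Psi$ stabilises if the only lattice points of $\conv A$ are its vertices. We show that this condition is necessary, and that stabilisation then takes at most $r^2/2$ steps, where $r$ is the radius of the smallest ball containing $A$. The order $r^2$ is correct for every such $A$, and the constant is optimal in every dimension. We bound the depth and the width of sandpile solitons from both sides with optimal constants, and we classify solitons without assuming periodicity.

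The main tool is that an explicit inf-convolution turns integer-valued superharmonic functions into concave ones. It also shows, in every dimension, that a small perturbation of the maximal stable state relaxes to a tropical hypersurface, with a bounded error in the toppling function.
\end{abstract}

\maketitle

\section{Introduction. Waves and solitons on $\ZZ^n$}

Let $n\geq2$. Write $z\sim z'$ if $z,z'\in\ZZ^n$ differ by a coordinate vector $\pm e_i$, and put $\Delta u(z)=\sum_{z'\sim z}(u(z')-u(z))$. We say that $u$ is {\it superharmonic} at $z$ if $\Delta u(z)\leq0$. A {\it state} is a function $\phi:\ZZ^n\to\ZZ_{\geq0}$, and it is {\it stable} if $\phi\leq2n-1$. A {\it toppling} at $z$ adds $\Delta1_z$ to the state. To {\it relax} a state is to topple vertices with at least $2n$ grains as long as there are any. To send a {\it wave} from $z_0$ is to force one toppling at $z_0$ and then relax.

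\begin{definition}\label{def_soliton}
A stable state $\phi$ is a {\it soliton} if it equals $2n-1$ outside a slab $\{c_1\leq\nu\cdot z\leq c_2\}$, $\nu\in\RR^n\setminus\{0\}$, and a wave sent from a vertex outside this slab turns $\phi$ into a translate $\phi(\cdot+v)\neq\phi$.
\end{definition}

For a primitive $p\in\ZZ^n$ let $\Psi_p(z)=\min(0,p\cdot z)$. Among the integer-valued superharmonic functions below $\Psi_p$ that agree with $\Psi_p$ at infinity there is a least one, $\psi_p$ (Definition~\ref{def_husk}). Put $\phi_p=2n-1+\Delta\psi_p$. The {\it depth} is $N(p)=\max(\Psi_p-\psi_p)$. The {\it width} $W(p)$ is the number of integers in the shortest interval containing $\{p\cdot z:\phi_p(z)\neq2n-1\}$. Our first aim is to find all solitons and to measure them.

\begin{theorem}\label{th_soliton}
(a) Each $\phi_p$ is a soliton. Every soliton is a translate of some $\phi_p$.

(b) For every primitive $p\in\ZZ^n$,
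$$\frac{|p|^2}{8(n-1)}-\|p\|_\infty\leq N(p)\leq\frac{|p|^2}{8},\qquad
\frac{|p|^2-\|p\|_1}{n-1}\leq W(p)\leq|p|^2-\|p\|_1+1.$$

(c) All four coefficients of $|p|^2$ are optimal for every $n$. If $p=(a,b,0,\dots,0)$, then $W(p)=|p|^2-\|p\|_1+1$. If moreover $a,b$ are odd, then $N(p)=\lfloor|p|^2/8\rfloor$. For $p=(b,\dots,b,1)$ both lower bounds are asymptotic equalities as $b\to\infty$.
\end{theorem}

Planar solitons were found by S.~Caracciolo, G.~Paoletti and A.~Sportiello \cite{CPS}, who call them strings. They announced that one period fits in a square of side $|p|$ and has mean height two, which anticipates the planar width in (c). Closely related planar patterns were constructed by L.~Levine, W.~Pegden and C.~Smart \cite{LPS}. N.~Kalinin and M.~Shkolnikov \cite{KS1} obtained the planar solitons in the form $\phi_p$, estimated their shape, and proved uniqueness among periodic states. Kalinin \cite{K} extended the construction and the uniqueness to all $n$, so the first sentence of (a) is his. His uniqueness proof assumes periodicity under a sublattice of rank $n-1$, and he gives no bound for $N(p)$ or $W(p)$.

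Our second aim concerns the patterns formed where solitons meet. Let $A\subset\ZZ^n$ be finite, $|A|\geq2$, and
\begin{equation}\label{eq_Psi}
\Psi=\min_{p\in A}\ell_p,\qquad\ell_p(x)=p\cdot x+c_p,\quad c_p\in\ZZ.
\end{equation}
The {\it corner locus} $\CC(\Psi)\subset\RR^n$ is the set where $\Psi$ is not differentiable. The $k$-th {\it husking} $(\Psi)_k$ lowers $\Psi$ by at most $k$, as far as superharmonicity and the values at infinity allow. A lattice polytope is {\it empty} if its only lattice points are its vertices. The general theorem of \cite{K} says that the sequence $(\Psi)_k$ stabilises if $\conv A$ is empty.

\begin{theorem}\label{th_husk}
The sequence $(\Psi)_k$ stabilises if and only if $\conv A$ is empty. In that case let $r$ be the radius of the smallest ball containing $A$, and let $\lambda$ be the length of the longest edge of $\conv A$. The number $N(\Psi)$ of steps to stabilisation satisfies
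$$\frac{\lambda^2}{8(n-1)}-\lambda\leq N(\Psi)\leq\frac{r^2}{2}.$$
The limit equals $\Psi$ at every vertex at distance at least $\frac12\diam A$ from $\CC(\Psi)$.
\end{theorem}

An empty polytope has at most $2^n$ vertices, because two vertices congruent modulo $2$ have a lattice midpoint. Hence $r\leq2^n\lambda$, and $N(\Psi)$ has order $r^2$ whenever $r$ is large. By Theorem~\ref{th_soliton}(c), the value $\lfloor r^2/2\rfloor$ is attained for arbitrarily large $r$ in every dimension.

The upper bounds come from the next theorem. For $x\in\RR^n$ and $u:\ZZ^n\to\ZZ$ put
$$K(x)=\max_{q\in\ZZ^n}\Big(q\cdot x-\frac{|q|^2}2\Big),\qquad Tu(x)=\min_{z\in\ZZ^n}\big(u(z)+K(x-z)\big).$$

\begin{theorem}\label{th_concave}
Let $u:\ZZ^n\to\ZZ$ be superharmonic, and suppose that
\begin{equation}\label{eq_growth}
u(z)\geq-\theta|z|^2-C\quad\text{for some }\theta<\tfrac12\text{ and some }C.
\end{equation}
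Then $Tu$ is concave.
\end{theorem}

The operator $T$ is a lattice version of the Moreau envelope \cite{M}. Touching by paraboloids was brought to sandpiles by Pegden and Smart \cite{PS}. To our knowledge the concavity is new, also for $n=2$.

The stated motivation of \cite{K} was to extend the tropical scaling limit of \cite{KS2} beyond the plane. Theorem~\ref{th_concave} allows us to do this. Let $\Omega\subset\RR^n$ be bounded, open and convex, and let $P\subset\Omega$ be finite and non-empty. A {\it tropical series} is a concave function on $\Omega$ which is locally a minimum of finitely many affine functions with slopes in $\ZZ^n$. Let $f_P$ be the least non-negative tropical series whose corner locus contains $P$; see \cite{KS3} and Section~\ref{sec_limit}.

For $h>0$ let $V_h$ be the set of $z\in\ZZ^n$ such that $hz$ and all $hz'$, $z'\sim z$, lie in $\Omega$. All other vertices are sinks. A {\it rounding} of $P$ assigns to each $a\in P$ and each small $h$ a vertex $a_h$ with $|ha_h-a|=O(h)$. Put $2n-1$ grains on each vertex of $V_h$, add one grain at each $a_h$, and relax. Let $u_h(z)$ be the number of topplings at $z$, and let $D_h\subset V_h$ be the set of vertices left with fewer than $2n-1$ grains.

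\begin{theorem}\label{th_limit}
There is a rounding of $P$ with the following property. For each compact $\Omega_0\subset\Omega$ there is $C$ such that, for all small $h$,
$$|u_h(z)-h^{-1}f_P(hz)|\leq C\quad\text{whenever }hz\in\Omega_0,$$
the set $hD_h\cap\Omega_0$ lies within distance $Ch$ of $\CC(f_P)$, and $\CC(f_P)\cap\Omega_0$ lies within distance $Ch$ of $hD_h$.

Every rounding has this property if the $n|P|$ coordinates of the points of $P$ are linearly independent over $\mathbb Q$. The rounding $a_h=a/h$ has it along those $h$ for which $P\subset h\ZZ^n$.
\end{theorem}

For $n=2$, convergence without a rate is the main theorem of \cite{KS2}, where it is also explained that the rounding matters for special $P$. That theorem is used in the recent work \cite{KLSS}. We know of no earlier proof for $n\geq3$.

Two questions stay open here. For $n\geq3$ we find the extreme limiting values of $N(p)/|p|^2$, but not its dependence on the direction of $p$. For $n=2$ and $p$ with an even coordinate, we determine $N(p)$ only up to $\|p\|_\infty$.

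Section~\ref{sec_prelim} fixes the definitions, and Section~\ref{sec_concave} proves Theorem~\ref{th_concave}. In Section~\ref{sec_stab} we deduce stabilisation and the upper bound for $N(\Psi)$. Solitons are classified in Section~\ref{sec_class} and measured in Sections~\ref{sec_size} and~\ref{sec_sharp}. Section~\ref{sec_limit} proves Theorem~\ref{th_limit}.

\section{Husking and least action}\label{sec_prelim}

\begin{definition}[\cite{KS1,K}]\label{def_husk}
Let $\Theta_k(\Psi)$ be the set of superharmonic $u:\ZZ^n\to\ZZ$ such that $\Psi-k\leq u\leq\Psi$ and $u=\Psi$ outside some neighbourhood of finite radius of $\{\Delta\Psi\neq0\}$. The husking $(\Psi)_k$ is the pointwise minimum of $\Theta_k(\Psi)$. Put $\Theta(\Psi)=\bigcup_k\Theta_k(\Psi)$. The least element $\psi$ of $\Theta(\Psi)$, if there is one, is the {\it canonical husking} of $\Psi$.
\end{definition}

If $\psi$ exists, then $(\Psi)_k=\psi$ exactly when $k\geq\max(\Psi-\psi)$. So $N(\Psi)=\max(\Psi-\psi)$. A minimum of two superharmonic functions is superharmonic, so $\Theta(\Psi)$ is closed under minima.

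If $\Psi=\ell_p$ on the ball of radius $\delta$ about $z$, then
\begin{equation}\label{eq_gap}
\ell_q(z)-\ell_p(z)\geq\delta|q-p|\quad\text{for all }q\in A.
\end{equation}
In particular, if two different monomials exceed $\Psi(z)$ by at most $C$ at $z$, then $\dist(z,\CC(\Psi))\leq C$.

\begin{lemma}\label{lem_corner}
Given $L,C,m$, there is $R$ with the following property. Let $F$ be concave and $L$-Lipschitz on the ball of radius $R+1$ about $y\in\RR^n$, with two different supergradients $q,q'\in\ZZ^n$ at $y$. Let $|g-F|\leq C$ at the lattice points of this ball, and let $E\subset\ZZ^n$, $|E|\leq m$. Then $\Delta g+1_E\neq0$ at some vertex within distance $R$ of $y$.
\end{lemma}

\begin{proof}
Suppose not. Let $z$ be a vertex nearest to $y$, and let $S_k$ be the simple random walk from $0$ at time $k\leq R-\sqrt n$. As $n\geq2$, the expected number of visits to a vertex up to time $k$ is $O(\log k)$. Hence $\mathbb E\,g(z+S_k)-g(z)\geq-O(\log k)$. On the other hand,
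$$F(y+w)+F(y-w)-2F(y)\leq-|(q-q')\cdot w|.$$
By the symmetry of $S_k$, the same expectation is at most $-c\sqrt k+O(1)$ with $c>0$. This is impossible for large $k$.
\end{proof}

Thus $\{\Delta\Psi\neq0\}$ and $\CC(\Psi)$ lie within finite distance of each other. We say that $u=\Psi$ {\it at infinity} if $u=\Psi$ outside a neighbourhood of finite radius of either set.

\begin{lemma}[Least action principle, \cite{FLP,KS1}]\label{lem_least}
(i) Let $\phi$ be stable and equal to $2n-1$ at $z_0$ and at a neighbour of $z_0$. The wave from $z_0$ topples each vertex of some set $S$ exactly once. Moreover $1_S\leq H$ for every $H:\ZZ^n\to\ZZ_{\geq0}$ with $H(z_0)\geq1$ and $\phi+\Delta H\leq2n-1$.

(ii) Let $\phi$ be a state on a finite set $V$, with sinks outside $V$. Its toppling function is at most $H$ on $V$ for every non-negative integer-valued $H$ with $\phi+\Delta H\leq2n-1$ on $V$.
\end{lemma}

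Part (i) is usually stated with $H(z_0)=1$. To get our form, replace $H$ by $\min(H,1)$.

\section{Integer-valued superharmonic functions and concavity}\label{sec_concave}

For $m\in\ZZ^n$ let $Q_m=m+(-\frac12,\frac12)^n$. The function $K$ is convex and non-negative, and it equals $q\cdot x-|q|^2/2$ on $Q_q$. Since $K(x)=\frac12|x|^2-\frac12\dist(x,\ZZ^n)^2$, we have
\begin{equation}\label{eq_K}
\tfrac12|x|^2-\tfrac n8\leq K(x)\leq\tfrac12|x|^2,\qquad K(x\pm e_i)=K(x)\pm x_i+\tfrac12.
\end{equation}

In this section $u:\ZZ^n\to\ZZ$ satisfies \eqref{eq_growth} but need not be superharmonic. A vertex $z$ attaining the minimum in $Tu(x)$ is a {\it minimiser} for $x$. For $x$ in a bounded set only finitely many minimisers occur. So $Tu$ is continuous and piecewise affine, with slopes in $\ZZ^n$. Also $Tu\leq u$ on $\ZZ^n$.

\begin{lemma}\label{lem_cross}
Let $z$ be a minimiser for a point $x\in Q_{z+q}$, and let $\Delta u(z)\leq0$. Then $u(z\pm e_i)=u(z)\pm q_i$ for all $i$. The affine function
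$$\ell(y)=u(z)+q\cdot(y-z)-|q|^2/2$$
equals $Tu$ at $x$, and $\ell\geq Tu$ on the closures of $Q_{z+q}$ and of the $2n$ cubes $Q_{z+q\pm e_i}$.
\end{lemma}

\begin{proof}
Put $s=x-z\in Q_q$. Comparing $z$ with $z\pm e_i$ and using \eqref{eq_K}, we get
$$u(z\pm e_i)-u(z)\geq K(s)-K(s\mp e_i)=\pm s_i-\tfrac12>\pm q_i-1.$$
The left side is an integer, so it is at least $\pm q_i$. The sum of these $2n$ inequalities is $\Delta u(z)\geq0$, so all of them are equalities. Now let $z'=z$ or $z'\sim z$. For $y\in Q_{z'+q}$ we obtain
$$Tu(y)\leq u(z')+q\cdot(y-z')-|q|^2/2=\ell(y).\qedhere$$
\end{proof}

\begin{lemma}\label{lem_contact}
Suppose that $Tu(y)=q\cdot y+c-|q|^2/2$ near a point $x\in Q_{z+q}$. Then $u(z)=q\cdot z+c$. If $\Delta u(z)\leq0$, then $\Delta u(z)=0$.
\end{lemma}

\begin{proof}
Let $z'$ be a minimiser for $x$. Near $x$ the function $u(z')+K(y-z')$ is affine with slope $z+q-z'$, and it touches $Tu$ from above. Hence $z'=z$. This gives the value of $u(z)$, and Lemma~\ref{lem_cross} gives the last claim.
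\end{proof}

Call $x$ {\it regular} if $u$ is superharmonic at every minimiser for $x$. Theorem~\ref{th_concave} is a special case of the following statement.

\begin{proposition}\label{prop_local}
The regular points form an open set, and $Tu$ is concave on each open convex subset $U$ of it.
\end{proposition}

\begin{proof}
Every minimiser for a point close enough to $x$ is a minimiser for $x$. This gives openness.

Let $\Sigma$ be the set of points with at least two coordinates in $\ZZ+\frac12$, and let $x\in U\setminus\Sigma$. Choose a cube $Q_m$ and points $x_j\in Q_m\cap U$ which tend to $x$ and have a common minimiser. Lemma~\ref{lem_cross} gives an affine $\ell$ with $\ell(x_j)=Tu(x_j)$ for all $j$, and so $\ell(x)=Tu(x)$. It majorises $Tu$ on $2n+1$ closed cubes, whose union is a neighbourhood of $x$ because $x\notin\Sigma$.

Thus $Tu$ is locally supported from above by an affine function at every point of $U\setminus\Sigma$. It is therefore concave on every segment in $U$ that misses $\Sigma$. Such segments are dense, since $\Sigma$ has codimension two. Continuity finishes the proof.
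\end{proof}

We have $K(x-z)\geq p\cdot(x-z)-|p|^2/2$, with equality for some vertex $z$. So $T\ell_p=\ell_p-|p|^2/2$. As $T$ commutes with minima, for $\Psi$ as in \eqref{eq_Psi} we get
\begin{equation}\label{eq_TPsi}
T\Psi=\min_{p\in A}\big(\ell_p-|p|^2/2\big).
\end{equation}

\begin{corollary}\label{cor_liouville}
Let $u:\ZZ^n\to\ZZ$ be superharmonic with $u(z)\geq-C(1+|z|)$. Then there is $\Psi$ as in \eqref{eq_Psi}, possibly with $|A|=1$, such that $Tu=T\Psi$ and $u=\Psi$ at infinity.
\end{corollary}

\begin{proof}
The concave function $Tu$ has a lower bound of the same form, so it has finitely many slopes. Its affine pieces are $\ell_q-|q|^2/2$, where $\ell_q$ has integer coefficients. Let $\Psi$ be the minimum of these $\ell_q$. Then $Tu=T\Psi$ by \eqref{eq_TPsi}. If $z$ is far from $\CC(\Psi)$ and $\Psi(z)=\ell_q(z)$, then \eqref{eq_gap} shows that $Tu=\ell_q-|q|^2/2$ near $z+q$. Apply Lemma~\ref{lem_contact}.
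\end{proof}

\begin{remark}
The bound $\theta<\frac12$ cannot be relaxed. For the harmonic function $u=z_1z_2$ we have $Tu(x)=-\infty$ whenever $x_1\neq x_2$.
\end{remark}

\section{Stabilisation of huskings}\label{sec_stab}

\begin{lemma}\label{lem_rigid}
Let $\conv A$ be empty. Let $u:\ZZ^n\to\ZZ$ be such that $u-\Psi$ is bounded, $u=\Psi$ at infinity, and $Tu$ is concave. Then $Tu=T\Psi$ and $u\geq\Psi-r^2/2$. Moreover $u(z)\geq\Psi(z)$ if $\dist(z,\CC(\Psi))\geq\frac12\diam A$.
\end{lemma}

\begin{proof}
The difference $Tu-T\Psi$ is bounded. Each affine piece of $Tu$ majorises $Tu$, so its slope lies in $\conv A$. The slope is a lattice point, so it lies in $A$.

Each $p\in A$ is a vertex of $\conv A$, so there are arbitrarily large balls on which $u=\Psi=\ell_p$. Minimisers for $x$ stay within a bounded distance of $x$. Hence $Tu=\ell_p-|p|^2/2$ near the centre of a large such ball. A concave function has at most one affine piece of each slope, so $Tu=T\Psi$.

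For any $o\in\RR^n$, \eqref{eq_K} and \eqref{eq_TPsi} now give
$$u(z)\geq T\Psi(z+o)-K(o)\geq\min_{q\in A}\Big(\ell_q(z)-\frac{|q-o|^2}{2}\Big).$$
Taking for $o$ the centre of the smallest ball containing $A$, we get $u\geq\Psi-r^2/2$. For the last claim take for $o$ the slope of $\Psi$ at $z$, and use \eqref{eq_gap} with $\delta=\frac12\diam A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_husk}, except for the lower bound]
Let $\conv A$ be empty. By Theorem~\ref{th_concave}, Lemma~\ref{lem_rigid} applies to every $u\in\Theta(\Psi)$. So $\psi=\inf\Theta(\Psi)$ satisfies $\psi\geq\Psi-r^2/2$, and $\psi=\Psi$ at distance at least $\frac12\diam A$ from $\CC(\Psi)$. On any finite set $\psi$ coincides with one member of $\Theta(\Psi)$, so it is superharmonic. Thus $\psi$ is the canonical husking, and $N(\Psi)\leq r^2/2$.

Now let $q\in\conv A$ be a lattice point which is not a vertex. Write $q=\sum\alpha_pp$, a convex combination of at least two vertices with all $\alpha_p>0$. Put $u_k=\min(\Psi,q\cdot z-k)$. Since $q\cdot z-\sum\alpha_p\ell_p$ is constant, $\Psi-u_k$ is bounded. If $u_k(z)<\Psi(z)$, then $\sum\alpha_p(\ell_p(z)-\Psi(z))\leq k+O(1)$. By \eqref{eq_gap}, such points $z$ lie within a finite distance of $\CC(\Psi)$. Hence $u_k\in\Theta(\Psi)$ for all $k$, and the huskings tend to $-\infty$ at every vertex.
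\end{proof}

\section{Proof of Theorem~\ref{th_soliton}(a)}\label{sec_class}

Let $\phi$ be stable and equal to $2n-1$ outside a slab, and let $S$ be the set toppled by a wave. A vertex with $2n-1$ grains topples if one of its neighbours does. So each of the two half-spaces outside the slab lies in $S$ or misses $S$. By Lemma~\ref{lem_least}, all sources in one half-space give the same $S$.

\begin{proof}[Existence]
We recall the argument of \cite{KS1,K}. Write $\psi=\psi_p$. If $\Delta\psi(z)\leq-2n$, then $\psi-1_z\in\Theta(\Psi_p)$, which is impossible. So $\phi_p$ is a stable state. Choose $v\in\ZZ^n$ with $p\cdot v=-1$. Then $\psi_k=\psi(\cdot+kv)+k$ is the canonical husking of $\min(k,p\cdot z)$. Since $\min(\psi,\psi_1)\in\Theta(\Psi_p)$, we have $\psi_1\geq\psi$.

Send a wave from a vertex with $p\cdot z_0$ large. Lemma~\ref{lem_least} gives $1_S\leq\psi_1-\psi$. Then $\psi+1_S$ belongs to $\Theta(\min(1,p\cdot z))$, so it is at least $\psi_1$. Therefore
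\begin{equation}\label{eq_wave}
\psi_1-\psi=1_S,
\end{equation}
and the wave turns $\phi_p$ into $\phi_p(\cdot+v)\neq\phi_p$.
\end{proof}

\begin{proof}[Uniqueness]
Let $\phi,\nu,v$ be as in Definition~\ref{def_soliton}, with the source in the upper half-space $\{\nu\cdot z>c_2\}$. Put $\chi=1-1_S$. Then $\chi\not\equiv0$, $\chi$ vanishes on the upper half-space, $\chi$ is constant on the lower one, and
$$\Delta\chi=\phi-\phi(\cdot+v).$$
We shall use that a superharmonic function on $\ZZ^n$ which attains its minimum is constant.

{\it Step 1: $\nu\cdot v<0$.} Suppose that $\nu\cdot v\geq0$. The functions $w_k=\sum_{j=0}^{k-1}\chi(\cdot+jv)$ are non-negative and vanish on the upper half-space, and $\Delta w_k=\phi-\phi(\cdot+kv)\leq2n-1$. Hence $w_k(z')\leq2n\,w_k(z)+2n-1$ for $z'\sim z$. So the $w_k$ increase to a function $w\not\equiv0$ which is bounded on each half-space $\{\nu\cdot z\geq c\}$. Also $\phi-\Delta w=\lim_k\phi(\cdot+kv)\leq2n-1$.

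If $\nu\cdot v>0$, this limit is identically $2n-1$. Then $w$ is superharmonic and attains its minimum $0$, a contradiction.

If $\nu\cdot v=0$, finiteness of $w$ forces $\chi=0$ on the lower half-space. So $w$ is bounded. Let $U$ be the set where it attains its maximum. At a point of $U$, the number of neighbours outside $U$ is at most $-\Delta w$. Hence $\phi+\Delta(1-1_U)\leq2n-1$, and Lemma~\ref{lem_least} gives $\chi=1$ on $U$. For $z\in U$ we have $w(z-v)=w(z)+\chi(z-v)$. This shows first that $z-v\in U$, and then that $w(z-v)=w(z)+1$, again a contradiction.

{\it Step 2: a potential for $\phi$.} The sum $u=-\sum_{j\geq1}\chi(\cdot-jv)$ is now finite at each vertex. It vanishes on the upper half-space and satisfies
\begin{equation}\label{eq_u}
\phi=2n-1+\Delta u,\qquad u(\cdot+v)=u-\chi.
\end{equation}
If $\chi=0$ on the lower half-space, then $u$ is bounded, integer-valued and superharmonic, hence constant. This contradicts $\chi\not\equiv0$. So $\chi=1$ there, and $u-\min(0,p\cdot z)$ is bounded for the real vector $p=\nu/|\nu\cdot v|$.

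Let $\Psi$ be given by Corollary~\ref{cor_liouville}. Since $Tu=T\Psi$, the difference $\Psi-\min(0,p\cdot x)$ is bounded, so $\conv A=[0,p]$. Thus $p\in\ZZ^n$, and $p$ is primitive because $p\cdot v=-1$. Hence $\Psi=\min(0,p\cdot z+c)$, and after a translation $u=\Psi_p$ at infinity. We have $u\leq0$, and \eqref{eq_u} gives $u(z)\leq u(z+jv)+j=p\cdot z$ for large $j$. Therefore $u\in\Theta(\Psi_p)$ and $u\geq\psi$.

{\it Step 3: $u\leq\psi$.} Put $u_j=u(\cdot+jv)+j$. By \eqref{eq_u}, $u_{j+1}-u_j$ is the toppling function of a wave sent from far above in the state $2n-1+\Delta u_j$. Choose $k$ so large that $\psi_k\geq\Psi_p\geq u_0$. Suppose that $j<k$ and $u_j\leq\psi_k$. The function $H=\psi_k-u_j$ is non-negative and equals $k-j\geq1$ far above, and $2n-1+\Delta u_j+\Delta H$ is stable. Lemma~\ref{lem_least} gives $u_{j+1}\leq\psi_k$. By induction $u_k\leq\psi_k$, that is, $u\leq\psi$. So $\phi=\phi_p$.
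\end{proof}

\begin{remark}
The source must be kept outside the slab. Take two adjacent vertices with $2n-1$ grains and put $0$ on all their other neighbours. A wave from inside this cell topples only the two vertices. Place such cells at $10je_1$ for $j\geq0$, and cells that have already received a wave at $10je_1$ for $j<0$. Put $2n-1$ grains elsewhere. A wave from the cell at the origin translates this state.
\end{remark}

\section{Depth and width via reduction to a line}\label{sec_size}

Being unique, $\psi=\psi_p$ is invariant under lattice translations orthogonal to $p$. So it is a function of $t=p\cdot z\in\ZZ$. On such functions
$$\Delta=\sum_i\Delta_{p_i},\qquad\Delta_a\psi(t)=\psi(t+a)-2\psi(t)+\psi(t-a).$$
Signs and zero coordinates of $p$ play no role, so we assume that $p_i\geq0$. Uniqueness also gives $\psi(t)=\psi(-t)+t$. Hence $\mu=-\Delta\psi\geq0$ is even. We write $\mu(X)=\sum_{t\in X}\mu(t)$. Put
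$$d=\Psi_p-\psi,\qquad\mu_0(t)=-\Delta\Psi_p(t)=\sum_i(p_i-|t|)_+,\qquad\sigma=\frac{|p|^2-\|p\|_1}2\in\ZZ.$$
Then $d$ has finite support, $\mu=\mu_0+\Delta d$, and $\mu(\ZZ)=|p|^2$.

\begin{lemma}\label{lem_support}
The function $\mu$ vanishes outside $[-\sigma,\sigma]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_rigid}, $T\psi=\min(0,p\cdot x-|p|^2/2)$. If $p\cdot z>\sigma$, the cube $Q_z$ meets the open half-space where $T\psi=0$. If $p\cdot z<-\sigma$, the cube $Q_{z+p}$ meets the other open half-space. In both cases apply Lemma~\ref{lem_contact}.
\end{proof}

Suppose that $p$ has $k$ non-zero coordinates. Consider the $2k$-regular multigraph on $\ZZ$ with edges $\{t,t+p_i\}$, $p_i\neq0$. Let $e(X)$ be the number of edges inside $X$. The next lemma is Dhar's burning argument \cite{D}.

\begin{lemma}\label{lem_burn}
For finite $X\subset\ZZ$ we have $\mu(X)\leq(2k-1)|X|-e(X)$. If $X$ is an interval, then $\mu(X)\leq(k-1)|X|+\|p\|_1$.
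\end{lemma}

\begin{proof}
Let $X\neq\emptyset$. By minimality, $\psi-1_X$ is not superharmonic. It can fail to be so only at a point $t\in X$. There $\mu(t)\leq2k-1-\deg_X(t)$, where $\deg_X(t)$ counts the edges from $t$ to $X$. Remove $t$ and use induction. For an interval, $e(X)\geq k|X|-\|p\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_soliton}(b)]
The upper bounds follow from Lemma~\ref{lem_rigid} with $r=|p|/2$ and from Lemma~\ref{lem_support}. Put $c=n-1$. Lemma~\ref{lem_burn} gives $|p|^2\leq cW(p)+\|p\|_1$, which is the lower bound for the width.

For the depth we estimate $\sum|t|\mu(t)$ in two ways. Since $\Delta|t|=2\mu_0$, summation by parts gives
$$\sum_t|t|\mu(t)=\sum_i\frac{p_i^3-p_i}3+2\sum_td(t)\mu_0(t)\leq|p|^2\Big(\frac{\|p\|_\infty}3+2N(p)\Big).$$
Applying Lemma~\ref{lem_burn} to the intervals $[-j,j]$, we get
$$\sum_t|t|\mu(t)\geq\sum_{j\geq0}\big(2\sigma-c(2j+1)\big)_+\geq\frac{(2\sigma-c)_+^2}{4c}\geq|p|^2\Big(\frac{|p|^2}{4c}-\frac{\|p\|_1}{2c}-\frac12\Big).$$
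As $\|p\|_1\leq2c\|p\|_\infty$, it follows that
$$N(p)\geq\frac{|p|^2}{8c}-\Big(\frac12+\frac14+\frac16\Big)\|p\|_\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th_husk}]
Let $[p,p']$ be a longest edge of $\conv A$. The vector $p-p'$ is primitive. The canonical husking $\psi'$ of $\Psi'=\min(\ell_p,\ell_{p'})$ is $\ell_{p'}$ plus a translate of $\psi_{p-p'}$. At points where $\psi'<\Psi$, both $|\ell_p-\ell_{p'}|$ and $\Psi'-\Psi$ are bounded. By \eqref{eq_gap} these points lie within a finite distance of $\CC(\Psi)$. Hence $\min(\Psi,\psi')\in\Theta(\Psi)$.

Take $z$ with $(\Psi'-\psi')(z)=N(p-p')$. Take $y\in\ZZ^n$ such that $q\cdot y$ is minimal over $q\in A$ exactly at $p$ and $p'$. The function $\Psi'-\psi'$ is $y$-periodic, and $\Psi=\Psi'$ at $z+jy$ for large $j$. So $N(\Psi)\geq N(p-p')$, and Theorem~\ref{th_soliton}(b) applies.
\end{proof}

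\section{The extremal directions}\label{sec_sharp}

We now prove Theorem~\ref{th_soliton}(c).

Let $p=(a,b,0,\dots,0)$. Lemma~\ref{lem_burn} with $k\leq2$ gives $W(p)\geq2\sigma$. The number $W(p)$ is odd because $\mu$ is even. So $W(p)=2\sigma+1$.

Let $p=(b,\dots,b,1)$. By \eqref{eq_wave} the increments of $\psi$ are $0$ or $1$, so $|\Delta_1\psi|\leq1$. We claim that $\Delta_b\psi+\Delta_1\psi\leq0$. This is clear where $\Delta_b\psi\leq-1$. Elsewhere it follows from $(n-1)\Delta_b\psi+\Delta_1\psi\leq0$. Hence $\psi\geq\psi_{(b,1)}$ as functions of $t$. Therefore $N(p)\leq(b^2+1)/8$, and $\psi=\Psi_p$ for $|t|\geq(b^2+1)/2$, so $W(p)\leq b^2+O(b)$. Since $|p|^2=(n-1)b^2+1$, both lower bounds in (b) are asymptotically attained.

It remains to find the depth when $p=(a,b)$ with $a,b$ odd. For $p=(1,1)$ it is $0$ by (b). So let $a>b\geq1$ be coprime. The segment $[0,p]$ passes through the interiors of unit squares $m_j+[0,1]^2$, $0\leq j\leq s=a+b-2$. They form a monotone lattice path from $m_0=0$ to $m_s=p-(1,1)$. Put $t_j=\sigma-p\cdot m_j$, so that $t_0=\sigma$ and $t_s=-\sigma$. For $m=(m',m'')\in\ZZ^2$ put
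$$J(m)=K\big(m+(\tfrac12,\tfrac12)\big)=\frac{m'(m'+1)+m''(m''+1)}2.$$

\begin{proposition}\label{prop_path}
We have $\psi(t_j)=-J(m_j)$ for all $j$.
\end{proposition}

If $a,b$ are odd, the path contains $m_j=(\frac{a-1}2,\frac{b-1}2)$. There $t_j=0$ and $J(m_j)=(|p|^2-2)/8=\lfloor|p|^2/8\rfloor$. So the proposition completes the proof of Theorem~\ref{th_soliton}.

\begin{proof}
We regard functions of $t$ also as functions on $\ZZ^2$. Let $G=T\Psi_p$. Choose $y\in\ZZ^2$ with $p\cdot y=\sigma$, and put $x_*=y+(\frac12,\frac12)$. Then $G(x_*)=0$, and the superdifferential of $G$ at $x_*$ is $[0,p]$. The concave function
$$G_m(x)=G(x)-K(x-y+m)$$
equals $-J(m)$ at $x_*$. It is maximal there if and only if the square $m+[0,1]^2$ meets $[0,p]$.

Let $E=\{t_0,\dots,t_s\}$. Let $\mathcal U$ be the set of integer-valued $u(t)\leq\Psi_p$ which equal $\Psi_p$ for large $|t|$, are superharmonic outside $E$, and satisfy $u(t_j)=-J(m_j)$. Since $T\psi=G$, we have $\psi(t_j)\geq-J(m_j)$. Lowering $\psi$ on $E$ therefore gives an element of $\mathcal U$.

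Let $u\in\mathcal U$. Then $Tu\leq G$. If $p\cdot z\in E$, then $u(z)+K(x-z)\geq G(x)$ for all $x$, because $G_{m_j}$ is maximal at $x_*$. So $Tu=G$ at every non-regular point. Together with Proposition~\ref{prop_local}, this shows that $Tu$ is locally supported from above by an affine function at every point. Thus $Tu$ is concave, and Lemma~\ref{lem_rigid} applies. It gives $Tu=G$ and shows that $\mathcal U$ is finite.

As $\mathcal U$ is closed under minima, it has a least element. From now on $u$ is this element, and $\mu'=-\Delta u$. The total mass of $\mu'$ is $|p|^2$. By the proof of Lemma~\ref{lem_support}, $\mu'$ vanishes outside $I=[-\sigma,\sigma]\cap\ZZ$.

The integer-valued function $F(m)=u(y-m)+J(m)$ on $\ZZ^2$ vanishes on the path. Since $u(y-m)\geq\sup G_m$, we have $F\geq0$, and $F(m)\geq1$ if $m+[0,1]^2$ misses $[0,p]$. A square off the path meets the segment only if it has $0$ or $p$ as a corner. Hence $m_j$ has two neighbours with $F\geq1$ for $0<j<s$, and at least one for $j=0,s$. As $\Delta F(m_j)=2-\mu'(t_j)$, we obtain
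\begin{equation}\label{eq_pathmass}
\mu'(t_j)\leq0\quad(0<j<s),\qquad\mu'(t_0)\leq1,\quad\mu'(t_s)\leq1.
\end{equation}

Put $X=I\setminus E$. By minimality of $u$, the proof of Lemma~\ref{lem_burn} gives $\mu'(X)\leq3|X|-e(X)$. The path has $s$ edges, and four edges at $\pm\sigma$ leave $I$. So at most $4(s+1)-s-4=3s$ edges inside $I$ meet $E$. Hence $e(X)\geq2|I|-a-b-3s$, and
$$\mu'(X)\leq3(|I|-s-1)-(2|I|-a-b-3s)=|p|^2-2.$$
Thus $\mu'(E)\geq2$, and all inequalities in \eqref{eq_pathmass} are equalities. So $u$ is superharmonic everywhere, and $\psi\leq u$.
\end{proof}

\section{Proof of Theorem~\ref{th_limit}}\label{sec_limit}

We first check that $f_P$ exists. Let $\mathcal V$ be the class of non-negative tropical series whose corner locus contains $P$. It contains $M-\sum_{a\in P}|x_1-a_1|$ for large $M$, and it is closed under minima. So $f_P=\inf\mathcal V$ is the infimum of the members bounded by $M$. On a compact subset of $\Omega$ their slopes lie in one finite set, so $f_P$ is a tropical series. For $a\in P$, choose such members $f_j$ with $f_j(a)\to f_P(a)$ and with the same two supergradients at $a$. These are also supergradients of $f_P$, so $f_P\in\mathcal V$. The series used in \cite{KS2} belongs to $\mathcal V$ and vanishes on $\partial\Omega$. Hence $f_P$ vanishes there too, and the two series coincide.

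Write $P_h=\{a_h:a\in P\}$ and $F(x)=h^{-1}f_P(hx)$. We extend $u_h$ by zero to the sinks. On $V_h$ the final state is $2n-1+1_{P_h}+\Delta u_h$. So $u_h$ is superharmonic on $V_h$, and $\Delta u_h<0$ on $P_h$.

\begin{lemma}\label{lem_upper}
For some rounding, and for the roundings named at the end of Theorem~\ref{th_limit}, we have $u_h\leq F+O(1)$ on $V_h$.
\end{lemma}

\begin{proof}
We use least action as in \cite{KS2}. For a non-negative tropical series $f$ put $H_f(z)=\lceil f(hz)/h\rceil$. If $q\in\ZZ^n$ is a supergradient of $f$ at $hz$, then $H_f(z')\leq H_f(z)+q\cdot(z'-z)$. So $H_f$ is superharmonic on $V_h$, and $\Delta H_f(z)<0$ if $hz\in\CC(f)$. If $\Delta H_f<0$ on $P_h$, Lemma~\ref{lem_least}(ii) gives $u_h\leq H_f$.

If $P\subset h\ZZ^n$, take $f=f_P$. For arbitrary $P$, Lemma~\ref{lem_corner} provides vertices $a_h$ within $O(1)$ of $a/h$ with $\Delta H_{f_P}(a_h)<0$.

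Now let the coordinates of $P$ be linearly independent over $\mathbb Q$, and take any rounding. Join each $a\in P$ to the affine pieces of $f_P$ which equal $f_P$ at $a$. This bipartite graph is a forest (compare the tree structure in \cite{KLSS}). Indeed, a cycle through points $a^j$ and pieces of slopes $q^j$ would give the non-trivial relation $\sum_j(q^j-q^{j-1})\cdot a^j=0$.

Moving along the forest, we can raise these finitely many pieces by amounts between $0$ and $O(h)$ so that, for each $a$, the pieces joined to $a$ are equal at $ha_h$. For small $h$ all other pieces are larger there. The minimum $f$ of all pieces then satisfies $f_P\leq f\leq f_P+O(h)$ and $hP_h\subset\CC(f)$.
\end{proof}

Fix a rounding as in Lemma~\ref{lem_upper}. We may assume that $\Omega_0$ is convex and contains $P$ in its interior.

\begin{lemma}\label{lem_lower}
For small $h$, the function $Tu_h$ is concave on $h^{-1}\Omega_0$, and there $Tu_h\geq F-O(1)$.
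\end{lemma}

\begin{proof}
We have $0\leq u_h\leq O(1/h)$, so minimisers for $x$ lie within $O(h^{-1/2})$ of $x$. By Proposition~\ref{prop_local}, $g_h(x)=h\,Tu_h(x/h)$ is concave on a fixed neighbourhood of $\Omega_0$ for small $h$. It is also uniformly bounded. Hence on $\Omega_0$
$$g_h(x)=\min_{q\in B_h}(q\cdot x+b_q),$$
where $B_h$ lies in a finite set $B\subset\ZZ^n$ independent of $h$, and each monomial equals $g_h$ on an open subset of $\Omega_0$. We show that $g_h$ nearly satisfies the conditions defining $\mathcal V$.

{\it Each monomial is at least $-O(h)$ on $\Omega$.} Let $\ell(x)=q\cdot x+b_q/h$ coincide with $Tu_h$ near $x_0\in h^{-1}\Omega_0$, and let $y\in h^{-1}\Omega$. If all points of $[x_0,y]$ are regular, then $\ell(y)\geq Tu_h(y)\geq0$. Otherwise let $x$ be the first non-regular point of this segment. The function $Tu_h$ is concave on $[x_0,x]$, so $\ell(x)\geq Tu_h(x)$. Some minimiser $z$ for $x$ is a sink, so it lies within distance $1$ of the complement of $h^{-1}\Omega$. Convexity of $\Omega$ gives $|x-z|\geq\gamma|x-y|-1$, where $\gamma=\dist(\Omega_0,\partial\Omega)/\diam\,\Omega$. Therefore
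$$\ell(y)\geq K(x-z)-|q||x-y|\geq\tfrac12(\gamma|x-y|-1)_+^2-\tfrac n8-|q||x-y|\geq-O(1).$$

{\it At each $a\in P$, two different monomials are within $O(h)$ of $g_h(a)$.} Since $\Delta u_h(a_h)<0$, Lemma~\ref{lem_contact} shows that $Tu_h$ is not affine on the ball of radius $1+\max_{q\in B}|q|$ about $a_h$. So two monomials, with slopes $q_a\neq q_a'$, attain the minimum at points within $O(h)$ of $a$.

Thus the coefficients $b_q$ satisfy, up to $O(h)$, the linear inequalities
$$b_q\geq-\inf_{x\in\Omega}q\cdot x,\qquad q_a\cdot a+b_{q_a}\leq q\cdot a+b_q,\qquad q_a'\cdot a+b_{q_a'}\leq q\cdot a+b_q,$$
for $q\in B_h$ and $a\in P$. Only finitely many such systems occur as $h$ varies. By Farkas' lemma, an unsolvable system cannot be satisfied up to an arbitrarily small error. So our system is solvable for small $h$.

Hoffman's theorem \cite{H} states that a vector satisfying a solvable finite system of linear inequalities up to $\varepsilon$ lies within $C\varepsilon$ of a solution, with $C$ depending only on the system. Hence there is a solution $\tilde b_q=b_q+O(h)$. The function $\min_{q\in B_h}(q\cdot x+\tilde b_q)$ belongs to $\mathcal V$. So $f_P\leq g_h+O(h)$ on $\Omega_0$.
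\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_limit}]
Apply the lemmas to a compact set slightly larger than $\Omega_0$. We have $Tu_h(x)\leq u_h(z)$ for a vertex $z$ nearest to $x$. So both $u_h-F$ and $Tu_h-F$ are $O(1)$ on the rescaled larger set. This proves the first assertion.

Let $hz\in\Omega_0$ be at distance more than $2Rh$ from $\CC(f_P)$, where $R$ is a large constant. Then $z\notin P_h$, and $F$ is affine, with some slope $q$, on the ball of radius $2R$ about $z$. On the ball of radius $R$ the slopes of the concave function $Tu_h$ differ from $q$ by $O(1/R)$. They are lattice points, so they equal $q$. Lemma~\ref{lem_contact} gives $\Delta u_h(z)=0$, and so $z\notin D_h$.

Conversely, let $x\in\CC(f_P)\cap\Omega_0$. By Lemma~\ref{lem_corner}, $\Delta u_h+1_{P_h}\neq0$ at some vertex within $O(1)$ of $x/h$. This vertex belongs to $D_h$.
\end{proof}

\begin{thebibliography}{99}

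\bibitem{CPS} S.~Caracciolo, G.~Paoletti, and A.~Sportiello. Conservation laws for strings in the Abelian Sandpile Model. {\it Europhys. Lett.}, 90:60003, 2010. arXiv:1002.3974.

\bibitem{D} D.~Dhar. Self-organized critical state of sandpile automaton models. {\it Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{FLP} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. {\it J. Stat. Phys.}, 138:143--159, 2010.

\bibitem{H} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. {\it J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem{K} N.~Kalinin. Sandpile solitons in higher dimensions. {\it Arnold Math. J.}, 9:435--454, 2023. arXiv:2212.03717.

\bibitem{KLSS} N.~Kalinin, E.~Lupercio, H.~Serrano, and M.~Shkolnikov. Many-point tropical relaxation and the Monge--Amp\`ere equation. arXiv:2607.25878.

\bibitem{KS1} N.~Kalinin and M.~Shkolnikov. Sandpile solitons via smoothing of superharmonic functions. {\it Comm. Math. Phys.}, 378:1649--1675, 2020.

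\bibitem{KS2} N.~Kalinin and M.~Shkolnikov. Tropical curves in sandpile models. arXiv:1502.06284.

\bibitem{KS3} N.~Kalinin and M.~Shkolnikov. Shrinking dynamic on multidimensional tropical series. arXiv:2201.07982.

\bibitem{LPS} L.~Levine, W.~Pegden, and C.~K. Smart. The Apollonian structure of integer superharmonic matrices. {\it Ann. of Math.}, 186:1--67, 2017.

\bibitem{M} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. {\it Bull. Soc. Math. France}, 93:273--299, 1965.

\bibitem{PS} W.~Pegden and C.~K. Smart. Convergence of the Abelian sandpile. {\it Duke Math. J.}, 162:627--642, 2013.

\end{thebibliography}

\end{document}
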